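\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{statement}{Statement}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large Sharp decay threshold for solitons of the Novikov--Veselov equation at nonzero energy
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We prove that at nonzero energy every soliton of the Novikov--Veselov equation with decay $o(|x|^{-2})$ is zero. This rate is optimal for both signs of the energy: we give explicit smooth nonzero solitons with decay $O(|x|^{-2})$. In particular, bounded algebraically localized solitons exist at negative energy.

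\section{Introduction}

We study travelling waves of the Novikov--Veselov equation
\begin{equation}\label{NV}
\begin{aligned}
&\partial_t v=4\Re\big(4\dz^3v+\dz(vw)-E\dz w\big),\qquad \db w=-3\dz v,\\
&v=v(x,t)\in\R,\quad w=w(x,t)\in\C,\quad x\in\R^2,\quad t\in\R,\quad E\in\R.
\end{aligned}
\end{equation}
Here $x=(x_1,x_2)$ is identified with $z=x_1+ix_2$, and $\dz=\frac12(\partial_{x_1}-i\partial_{x_2})$, $\db=\frac12(\partial_{x_1}+i\partial_{x_2})$. This extension of KdV to two space variables goes back to \cite{M}, \cite{NV}. It is integrable by means of the Schr\"odinger equation $-\Delta\psi+v\psi=E\psi$ at the fixed energy $E$.

By a \emph{soliton} with velocity $c=c_1+ic_2$ and profile $(V,W)$ we mean a solution of (\ref{NV}), in the sense of distributions, such that
\begin{equation}\label{soliton}
v=V(x-ct),\quad w=W(x-ct),\quad V,W\in C(\R^2),\quad V,W\to0\ \text{ as }|x|\to\infty.
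\end{equation}
(If $v$ has this form and $w(\cdot,t)$ is continuous and tends to $0$, then $w$ has this form too, by Liouville's theorem.)

Exponentially localized solitons were excluded by Novikov \cite{N1} for $E>0$ and by Kazeykina and Novikov \cite{KN} for $E<0$. The strongest later result known to us is due to Kazeykina \cite{K}: for $E\ne0$ a soliton is zero if
\[
V\in C^4(\R^2),\qquad \partial_x^jV=O(|x|^{-3-|j|-\varepsilon})\quad\text{for }|j|\le4\text{ and some }\varepsilon>0.
\]
On the other hand, for $E>0$ the rational Grinevich--Zakharov solitons \cite{G} decay as $|x|^{-2}$. For $E<0$ the same formulas give singular solutions (see \cite{KK}). The existence of bounded algebraically localized solitons for $E<0$ was left open in \cite{KN}, and we know of no earlier example. The KP-II equation, which is the limit of (\ref{NV}) as $E\to-\infty$, has no localized solitons \cite{BS}.

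Our two main theorems determine the exact threshold.

\begin{theorem}\label{absence}
Let $E\neq0$, and let $(v,w)$ be a soliton with $V(x)=o(|x|^{-2})$ as $|x|\to\infty$. Then $v\equiv0$, $w\equiv0$.
\end{theorem}

\begin{theorem}\label{existence}
Let $a,b>0$, $E=b^2-a^2$, $c=18E-24b^2$, and
\begin{equation}\label{tau}
\tau(x)=\frac1{4a^2}+x_1^2+\frac{a^2}{b^4}\big(b^2x_2^2-\sin^2bx_2\big),\qquad
V=-2\Delta\ln\tau,\qquad W=24\,\dz^2\ln\tau .
\end{equation}
Then $(V,W)$ is the profile of a nonzero real-analytic soliton with velocity $c$ at energy $E$. The functions $V$, $W$ and all their derivatives are $O(|x|^{-2})$.
\end{theorem}

Theorem \ref{absence} assumes nothing about the derivatives of $V$. Every real $E$ occurs in Theorem \ref{existence}, so $o$ cannot be replaced by $O$ at any energy. The condition $E\ne0$ is also necessary, since $-8(1+|x|^2)^{-2}$ is a stationary solution at $E=0$ (see \cite{KM}).

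For fixed $E<0$, Theorem \ref{existence} gives all real velocities $c<18E$. The next theorem shows that the bound $18E$ is exact. Let
\[
\mathcal D=\{u_1+u_2+u_3:\ |u_1|=|u_2|=|u_3|=1,\ u_1u_2u_3=1\}.
\]
This is the closed region bounded by a deltoid, and it contains the segment $[-1,3]$.

\begin{theorem}\label{slow}
Let $E<0$, and let $(v,w)$ be a soliton with velocity $c\in6E\mathcal D$ and with $V(x)=O(|x|^{-2})$. Then $v\equiv0$, $w\equiv0$.
\end{theorem}

Rotations by $\pm2\pi/3$ preserve (\ref{NV}), so for $E<0$ we obtain three rays of admissible velocities, issuing from the cusps of $6E\mathcal D$. We do not know whether other velocities occur.

As in \cite{KN}, \cite{K}, we prove absence by applying Liouville's theorem to the Faddeev eigenfunction. However, we use neither scattering data nor Fredholm determinants. Instead we write the joint eigenvalue problem for the two operators of the Manakov triple as a $6\times6$ first order system, and study this system on lines far from the origin. Linear systems of finite rank are a standard feature of stationary integrable equations; see \cite{Fe} for (\ref{NV}), and \cite{LWY} for their use in the study of KP-I lumps.

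Formula (\ref{tau}) was found by applying the Pfaffian formula for iterated Moutard transformations \cite{AN} to the four functions $e^{\pm ax_1}\cos bx_2$, $e^{\pm ax_1}\sin bx_2$. Related constructions of decaying potentials are given in \cite{TT} for $E=0$ and in \cite{NTT} for $E>0$. Our proof of Theorem \ref{existence} is a direct computation.

Section \ref{s2} contains preliminaries. Theorem \ref{absence} is proved in Section \ref{s3}, and Theorems \ref{existence}, \ref{slow} in Section \ref{s4}. Two auxiliary lemmas are proved in Sections \ref{s5}, \ref{s6}.

\section{Faddeev functions for the Schr\"odinger equation at a fixed nonzero energy}\label{s2}

Let $E\ne0$. For $\lambda\in\C\setminus0$ put
\[
e_\lambda(z)=\exp\tfrac12\big(\lambda z-E\bar z/\lambda\big),\qquad \lambda^*=-E/\bar\lambda,\qquad
P_\lambda=e_\lambda^{-1}(\Delta+E)e_\lambda .
\]
Then $\overline{e_\lambda}=e_{\lambda^*}$. The operator $P_\lambda$ has constant coefficients, and $P_\lambda1=0$. Let
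\[
\Lambda=\{\lambda:\ |\lambda|^2\ge|E|\},\qquad \Sigma=\{\lambda:\ |\lambda|^2=|E|\}.
\]
We write $\langle x\rangle=(1+|x|^2)^{1/2}$. We denote by $\cO_\gamma$ the class of smooth functions on $\R^2$ which are $O(\langle x\rangle^{-\gamma})$ together with each derivative.

For $z\ne0$ and $\lambda\in\Lambda$ define
\begin{equation}\label{G}
G(z,\lambda)=-\frac1{2\pi}\Re\int_\lambda^\infty e_\zeta(z)\frac{d\zeta}\zeta,\qquad g(z,\lambda)=\frac{G(z,\lambda)}{e_\lambda(z)}.
\end{equation}
The path avoids $0$ and ends with a radial ray on which $\Re(\zeta z)<0$. Its choice does not matter, because the residue at $\zeta=0$ is real. The function $G$ is Faddeev's Green function \cite{Fa}. Facts of the following type are known (see \cite{N2}). We include proofs because we need them up to the circle $\Sigma$.

\begin{statement}\label{green}
The function $g$ is continuous on $(\C\setminus0)\times\Lambda$, $P_\lambda g=\delta$, and
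\begin{equation}\label{gest}
|g(z,\lambda)|\le C|\lambda z|^{-1/2}.
\end{equation}
If $E<0$, then $G(\cdot,\lambda)$ is the same for all $\lambda\in\Sigma$.
\end{statement}

\begin{proof}
Put $r=|z|$, $\theta_0=|\arg(\lambda z)|\in[0,\pi]$, $\alpha=\frac12(|\lambda|-E/|\lambda|)$ and $\beta=\frac12(|\lambda|+E/|\lambda|)$. Then $\alpha,\beta\ge0$, $\alpha+\beta=|\lambda|$ and $|e_\lambda(z)|=e^{r\alpha\cos\theta_0}$. Integrate along the circle $|\zeta|=|\lambda|$ to the point where $\zeta z<0$, and then radially. This gives
\begin{equation}\label{Gexpl}
2\pi G=\int_{\theta_0}^\pi e^{r\alpha\cos\theta}\sin(r\beta\sin\theta)\,d\theta-\int_0^\infty e^{-r(\alpha\cosh u+\beta\sinh u)}du .
\end{equation}
Continuity follows. So does the last assertion, since $\beta=0$ in that case. By (\ref{G}), $(\Delta+E)G=0$ for $z\ne0$, and by (\ref{Gexpl}), $G=\frac1{2\pi}\ln r+O(1)$ as $r\to0$. Hence $(\Delta+E)G=\delta$.

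It remains to bound both integrals in (\ref{Gexpl}) by $Ce^{r\alpha\cos\theta_0}(r|\lambda|)^{-1/2}$. For the second, use $\alpha\cosh u+\beta\sinh u\ge\alpha+|\lambda|u^2/2$. For the first, if $\alpha\ge|\lambda|/2$, use $\cos\theta_0-\cos\theta\ge2(\theta-\theta_0)^2/\pi^2$. If $\beta\ge|\lambda|/2$, use the monotonicity of $e^{r\alpha\cos\theta}$, the second mean value theorem, and van der Corput's bound $|\int_Je^{ir\beta\sin\theta}d\theta|\le C(r\beta)^{-1/2}$ for intervals $J\subset[0,\pi]$.
\end{proof}

By (\ref{gest}), convolution with $g(\cdot,\lambda)$ maps $\cO_{11/6}$ into $\cO_{1/3}$ and commutes with derivatives. For $V\in\cO_{11/6}$ we consider the operator
\[
T_\lambda\mu=g(\cdot,\lambda)*(V\mu)
\]
on the space $C_b$ of bounded continuous functions on $\R^2$.

\begin{statement}\label{fredholm}
Let $V\in\cO_{11/6}$.
\begin{enumerate}
\item The operator $T_\lambda$ is compact and norm continuous in $\lambda\in\Lambda$, and $\|T_\lambda\|\to0$ as $\lambda\to\infty$.
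\item If $\mu\in C_b$ and $\mu=\epsilon+T_\lambda\mu$ with $\epsilon\in\{0,1\}$, then $P_\lambda\mu=V\mu$ and $\mu-\epsilon\in\cO_{1/3}$.
\end{enumerate}
\end{statement}

\begin{proof}
By Statement \ref{green}, the kernel $g(x-\cdot,\lambda)V(\cdot)$ is a continuous $L^1$-valued function of $(x,\lambda)$, with norm at most $C|\lambda|^{-1/2}\langle x\rangle^{-1/3}$. With the Arzel\`a--Ascoli theorem this gives item 1. In item 2 we have $P_\lambda\mu=V\mu$ because $P_\lambda g=\delta$. Interior elliptic estimates show that all derivatives of $\mu$ are bounded. Thus $V\mu\in\cO_{11/6}$ and $T_\lambda\mu\in\cO_{1/3}$.
\end{proof}

\section{Proof of Theorem \ref{absence}}\label{s3}

The theorem follows from Propositions \ref{allregular} and \ref{liouville} below. For functions of the form (\ref{soliton}), equation (\ref{NV}) becomes
\begin{equation}\label{profile}
\db W=-3\dz V,\qquad \Re\dz J=0,\qquad\text{where } J=8\dz^2V+2(V-E)W+cV .
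\end{equation}
We will use two lemmas, whose proofs are deferred to Sections \ref{s5} and \ref{s6}.

\begin{lemma}\label{decay}
Let $(V,W)$ be a soliton profile with $V=O(|x|^{-2})$. Then $V,W\in\cO_{11/6}$. If, in addition, $E\ne0$ and $V=o(|x|^{-2})$, then all derivatives of $V$ and $W$ of positive order are $o(|x|^{-2})$, and there is a smooth function $U$ such that
\[
\db U=-3V,\qquad \dz U=W,\qquad U=o(|x|^{-1}).
\]
\end{lemma}

\begin{lemma}\label{ode}
Let $K$ be a constant matrix whose Jordan blocks have size at most $2$. There is $\varepsilon=\varepsilon(K)>0$ with the following property. Let $d\ge1$ and $\rho(t)=d+|t|$. Let $R=R_0+N'$, where $R_0\in C(\R)$ and $N\in C^2(\R)$ are matrix functions such that
\begin{equation}\label{small}
\rho^2(|R_0|+|N''|)+\rho(|N|+|N'|)\le\varepsilon,\qquad R=O(\rho^{-11/6}).
\end{equation}
If $Y'=(K+R)Y$ on $\R$ and $Y=O(\rho^{-1/3})$, then $Y\equiv0$.
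\end{lemma}

In the rest of this section $E\ne0$, and $(V,W)$ is a soliton profile with $V=O(|x|^{-2})$. Consider the real operators
\[
H=-\Delta+V-E,\qquad A=8\dz^3+8\db^3+(2W+c)\dz+(2\bar W+\bar c)\db .
\]
The first equation in (\ref{profile}) gives $[H,8\dz^3+(2W+c)\dz]=2(\dz W)H-(\dz J)$. Adding the conjugate identity, we obtain the stationary Manakov relation
\begin{equation}\label{manakov}
HA=(A+4\Re\dz W)H .
\end{equation}

We study the system
\begin{equation}\label{joint}
H\psi=0,\qquad A\psi=s\psi,\qquad s\in\C .
\end{equation}
For a solution $\psi$ put $\Psi=(\psi,\dz\psi,\dz^2\psi,\dz^3\psi,\db\psi,\db^2\psi)^T$. The first derivatives of $\Psi$ can be expressed through $\Psi$. Indeed,
\[
4\db\dz^k\psi=\dz^{k-1}((V-E)\psi),\qquad 4\dz\db^k\psi=\db^{k-1}((V-E)\psi),\qquad k=1,2,3,
\]
while $\db^3\psi$ and $\dz^4\psi$ are found from $A\psi=s\psi$ and its $\dz$-derivative. Hence, for $|\omega|=1$,
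\begin{equation}\label{system}
(\omega\dz+\bar\omega\db)\Psi=\big(M_\omega(s)+R_\omega(x)\big)\Psi .
\end{equation}
The matrix $M_\omega(s)$ is independent of $x$, $V$, $W$ and is affine in $s$. The matrix $R_\omega$ is independent of $s$, and its entries are constant linear combinations of
\begin{equation}\label{entries}
W,\quad\bar W,\quad V\bar W,\quad\nabla W,\quad\nabla\bar W,\quad \partial_x^jV\ \ (|j|\le2).
\end{equation}
On each line, (\ref{system}) is an ordinary differential equation. So if $\Psi$ vanishes at one point, then $\psi\equiv0$.

When $V=W=0$, the function $e_\lambda$ solves (\ref{joint}) with $s=\sigma(\lambda)$, where
\[
\sigma(\lambda)=\lambda^3-\frac{E^3}{\lambda^3}+\frac12\Big(c\lambda-\frac{\bar cE}\lambda\Big),\qquad \sigma(\lambda^*)=\overline{\sigma(\lambda)}.
\]
Write its vector $\Psi$ as $e_\lambda\mathbf n(\lambda)$, and put $\kappa_\omega(\lambda)=\frac12(\lambda\omega-E\bar\omega/\lambda)$. The equation $\sigma(\zeta)=s$ has six nonzero roots $\zeta$, counted with their multiplicities $n_\zeta$. The functions $\partial_\zeta^ke_\zeta$, $0\le k<n_\zeta$, are six linearly independent solutions of (\ref{joint}) with $V=W=0$. Their vectors $\Psi(0)$ are therefore independent, and
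\begin{equation}\label{basis}
\partial_\zeta^k\big(e^{t\kappa_\omega(\zeta)}\mathbf n(\zeta)\big),\qquad \sigma(\zeta)=s,\quad 0\le k<n_\zeta,
\end{equation}
is a fundamental system for $Z'=M_\omega(s)Z$. In particular, the eigenvalues of $M_\omega(s)$ are the numbers $\kappa_\omega(\zeta)$. We also note that
\begin{equation}\label{cubic}
\lambda^4\sigma'(\lambda)=3q(\lambda^2),\qquad q(\nu)=\nu^3+\frac c6\nu^2+\frac{\bar cE}6\nu+E^3 .
\end{equation}

We will restrict (\ref{system}) to the lines $z=(t+id)\omega$, $t\in\R$, with $d$ large. There the vector $Y=\Psi/e_\lambda$ satisfies
\begin{equation}\label{line}
Y'=(K+R)Y,\qquad K=M_\omega(s)-\kappa_\omega(\lambda)I,\qquad R(t)=R_\omega((t+id)\omega),
\end{equation}
and $\|R\|_{L^1(\R)}\to0$ as $d\to\infty$.

Call a point $\lambda\in\Lambda$ \emph{regular} if there is no $s\in\C$ for which (\ref{joint}) has a nonzero solution with $\psi/e_\lambda\in\cO_{1/3}$.

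\begin{proposition}\label{allregular}
If $V=o(|x|^{-2})$, then every $\lambda\in\Lambda$ is regular.
\end{proposition}

\begin{proof}
We first choose $\omega$ so that, for all $s$, the Jordan blocks of $M_\omega(s)$ have size at most $2$. By (\ref{cubic}) we always have $n_\zeta\le4$, and $n_\zeta\ge3$ only if $\zeta^2$ is a multiple root of $q$. If $q$ has no multiple root, any $\omega$ will do, by (\ref{basis}).

Otherwise the cubic $q$ has exactly one multiple root $\nu$. Its roots, with multiplicities, are invariant under $\nu\mapsto E^2/\bar\nu$, so $|\nu|=|E|$. Take $\omega$ with $\omega^2=-E/\nu$. Then $\kappa_\omega'(\zeta)=0$ whenever $\zeta^2=\nu$. Since $k\le3$, each function (\ref{basis}) is an exponential times a polynomial in $t$ of degree at most $1$. This proves the claim about the Jordan blocks.

Now let $\psi$ solve (\ref{joint}) with $\psi/e_\lambda\in\cO_{1/3}$, and consider (\ref{line}). With $U$ from Lemma \ref{decay}, along the line we have
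\[
W=\bar\omega\,\frac{dU}{dt}+3\bar\omega^2V .
\]
All the functions (\ref{entries}) other than $W$ and $\bar W$ are $o(|x|^{-2})$. Hence $R=R_0+N'$, where the entries of $N$ are constant linear combinations of $U$ and $\bar U$, and
\[
R_0,\ N''=o(|x|^{-2}),\qquad N,\ N'=o(|x|^{-1}).
\]
On the line $|x|\ge(d+|t|)/\sqrt2$, so (\ref{small}) holds for large $d$. By Lemma \ref{ode}, $\Psi$ vanishes on the line. Thus $\psi\equiv0$.
\end{proof}

We need two more remarks about (\ref{line}). First, $\Re\kappa_\omega(\zeta)=\frac12\Re(\omega(\zeta+\zeta^*))$. If $\lambda+\lambda^*\ne0$, the equation $\zeta+\zeta^*=\lambda+\lambda^*$ forces $\zeta\in\lambda\R$ and then becomes a quadratic equation with roots $\lambda$, $\lambda^*$. So, given $s$ and such a $\lambda$, we can choose $\omega$ for which
\begin{equation}\label{generic}
\sigma(\zeta)=s,\quad \Re\kappa_\omega(\zeta)=\Re\kappa_\omega(\lambda)\quad\Longrightarrow\quad\zeta\in\{\lambda,\lambda^*\}.
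\end{equation}

Second, suppose that the eigenvalues of $K$ on the imaginary axis are semisimple. Let $\Pi$ be the spectral projection of $K$ for the open left half-plane. Put $\Gamma(t)=e^{tK}\Pi$ for $t>0$ and $\Gamma(t)=-e^{tK}(I-\Pi)$ for $t<0$. Then $\Gamma$ is bounded. If $Y$ is a bounded solution of (\ref{line}) which tends to a vector $Y_\infty\in\ker K$ as $t\to+\infty$, then
\begin{equation}\label{levinson}
Y=Y_\infty+\Gamma*(RY).
\end{equation}
Indeed, the difference of the two sides solves $Z'=KZ$, is bounded on $\R$, and tends to $0$ at $+\infty$. It is therefore zero.

\begin{proposition}\label{liouville}
Suppose that every $\lambda\in\Lambda$ is regular, where for $E<0$ finitely many exceptions on $\Sigma$ are allowed. Then $V\equiv0$, $W\equiv0$.
\end{proposition}

\begin{proof}
1. Put $A_\lambda=e_\lambda^{-1}(A-\sigma(\lambda))e_\lambda$. We claim that for $\lambda\in\Lambda$, $\mu\in C_b$ and $\epsilon\in\{0,1\}$,
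\begin{equation}\label{invariance}
\mu=\epsilon+T_\lambda\mu\quad\Longrightarrow\quad A_\lambda\mu\in\ker(I-T_\lambda).
\end{equation}
Write $A_\lambda=A^0+A^1$, where $A^0$ has constant coefficients, $A^01=0$, and the coefficients of $A^1$ lie in $\cO_{11/6}$. By Statement \ref{fredholm}, $V\mu$ and $A^1\mu$ lie in $\cO_{11/6}$. Hence
\[
A^0\mu=g*\big(A^0(V\mu)\big),\qquad A^1\mu=P_\lambda(g*A^1\mu)=g*(P_\lambda A^1\mu).
\]
So $A_\lambda\mu=g*f$ for some $f\in\cO_{11/6}$. Applying $P_\lambda$ and using (\ref{manakov}), we find $f=P_\lambda A_\lambda\mu=VA_\lambda\mu$. This proves (\ref{invariance}).

2. We show that $\ker(I-T_\lambda)=0$ for all $\lambda\in\Lambda$. This kernel is finite-dimensional and $A_\lambda$-invariant. If it is nonzero, it contains an eigenvector $\mu\in\cO_{1/3}$ of $A_\lambda$, and $e_\lambda\mu$ solves (\ref{joint}) for some $s$. This is impossible when $\lambda$ is regular.

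Let now $E<0$, let $\lambda\in\Sigma$ be arbitrary, and let $\mu=T_\lambda\mu$. Choose a regular $\lambda'\in\Sigma$. The points $\lambda$ and $\lambda'$ have the same Green function $G$, and $\psi=e_\lambda\mu$ satisfies
\[
\psi=G*(1_{|x|<r}V\psi)+G*(1_{|x|\ge r}V\psi).
\]
By (\ref{gest}), the first term belongs to both $e_\lambda C_b$ and $e_{\lambda'}C_b$. For large $r$ the operator in the second term is a contraction in both spaces. The Neumann series then gives $\psi\in e_{\lambda'}C_b$. Hence $\psi/e_{\lambda'}\in\ker(I-T_{\lambda'})=0$.

3. By the Fredholm alternative, $\mu(\cdot,\lambda)=(I-T_\lambda)^{-1}1$ exists for all $\lambda\in\Lambda$. It is continuous in $\lambda$ and tends to $1$ as $\lambda\to\infty$. By (\ref{invariance}) and step 2, $\psi(x,\lambda)=e_\lambda(x)\mu(x,\lambda)$ solves (\ref{joint}) with $s=\sigma(\lambda)$.

If $\lambda\in\Sigma$, then $\lambda^*\in\Sigma$, and $\overline{\psi(x,\lambda^*)}$ solves the same system. The difference of these two solutions belongs to $e_\lambda\cO_{1/3}$. Therefore
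\begin{equation}\label{reflection}
\mu(x,\lambda)=\overline{\mu(x,\lambda^*)}
\end{equation}
at regular points of $\Sigma$, and by continuity on all of $\Sigma$. We use (\ref{reflection}) to define $\mu$ inside $\Sigma$. Then $\mu(x,\cdot)$ is continuous on the Riemann sphere and equals $1$ at $0$ and $\infty$.

4. Let $\lambda_0\in\Lambda\setminus\Sigma$ satisfy $\sigma'(\lambda_0)\ne0$ and $\sigma(\lambda_0)\notin\R$. We show that $\mu(x,\cdot)$ is holomorphic near $\lambda_0$. We have $\lambda_0+\lambda_0^*\ne0$ and $\sigma(\lambda_0^*)\ne\sigma(\lambda_0)$. Choose $\omega$ as in (\ref{generic}) for $\lambda=\lambda_0$, $s=\sigma(\lambda_0)$. For $\lambda$ near $\lambda_0$ the matrix $K=M_\omega(\sigma(\lambda))-\kappa_\omega(\lambda)I$ has the simple eigenvalue $0$, with eigenvector $\mathbf n(\lambda)$. Its other eigenvalues stay away from the imaginary axis. Thus $\Gamma(t)$ is holomorphic in $\lambda$ and bounded uniformly in $t$ and $\lambda$.

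Since $\mu-1\in\cO_{1/3}$, equation (\ref{levinson}) holds with $Y_\infty=\mathbf n(\lambda)$. For large $d$ its Neumann series converges uniformly, so $\Psi$ is holomorphic in $\lambda$ at the points of the line. Solving (\ref{system}) along a segment, we obtain the same at every $x\in\R^2$.

5. Away from its finitely many critical points, $\sigma$ is a local coordinate. So continuity, Morera's theorem and the removable singularity theorem show that $\mu(x,\cdot)$ is holomorphic in all of $\Lambda\setminus\Sigma$. By (\ref{reflection}) and the same theorems, it is holomorphic on the Riemann sphere. Hence $\mu\equiv1$ and $V=P_\lambda1=0$. Then $W$ is entire and tends to $0$, so $W\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absence}]
Combine Propositions \ref{allregular} and \ref{liouville}.
\end{proof}

\section{Proofs of Theorems \ref{existence} and \ref{slow}}\label{s4}

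\begin{proof}[Proof of Theorem \ref{existence}]
Write $\tau=x_1^2+h(x_2)$. Since $|\sin u|\le|u|$, we have $h\ge1/(4a^2)$ and $\tau\ge C^{-1}\langle x\rangle^2$. Moreover, $\nabla\tau=O(|x|)$ and the higher derivatives of $\tau$ are bounded. So $V$ and $W$ are real-analytic and lie in $\cO_2$. We have $V(0)=-16a^2\ne0$ and $\db W=-3\dz V$. It remains to check that $\Re\dz J=0$ in (\ref{profile}).

From $h''=2a^2b^{-2}(1-\cos2bx_2)$ we obtain
\[
I_1:=h''''+4b^2h''-8a^2=0 .
\]
We also have
\[
I_2:=2h'h'''-(h'')^2+4b^2(h')^2-16a^2h+4=0,
\]
because $I_2'=2h'I_1=0$ and $I_2(0)=4-16a^2h(0)=0$.

We use Hirota's notation $p(D)\,\tau\cdot\tau=p(\partial_y)[\tau(x+y)\tau(x-y)]|_{y=0}$, with $D=(D_1,D_2)$, $D_z=\frac12(D_1-iD_2)$ and $D_{\bar z}=\frac12(D_1+iD_2)$. For $f=\ln\tau$,
\begin{align*}
J&=-64(f_{zzz\bar z}+6f_{zz}f_{z\bar z})-48Ef_{zz}-8cf_{z\bar z}\\
&=-\tau^{-2}\big(32D_z^3D_{\bar z}+24ED_z^2+4cD_zD_{\bar z}\big)\tau\cdot\tau=\tau^{-2}(-X_1+iX_2).
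\end{align*}
Since $c+6E=-24a^2$ and $c-6E=-12(a^2+b^2)$, the real functions $X_1$, $X_2$ are
\begin{align*}
X_1&=\big(2D_1^4-2D_2^4-24a^2D_1^2-12(a^2+b^2)D_2^2\big)\tau\cdot\tau\\
&=48-4\big(\tau h''''-4h'h'''+3(h'')^2\big)-96a^2(2h-\tau)-24(a^2+b^2)\big(\tau h''-(h')^2\big),\\
X_2&=4D_1D_2(D_1^2+D_2^2+3E)\,\tau\cdot\tau=-16x_1(h'''+3Eh').
\end{align*}
Put $\phi(x_2)=16(h'''+3Eh')$. Then $X_2=-x_1\phi$, and
\[
X_1-\tfrac12(\phi'\tau-\phi h')=-12\tau I_1+12I_2=0 .
\]
These two identities say that $J=i\db(\phi/\tau)$. Hence $\dz J=\frac i4\Delta(\phi/\tau)$ is purely imaginary.
\end{proof}

\noindent\textbf{Remark.} The identities $I_1=I_2=0$ also hold for $b=0$ and $h=1/(4a^2)+a^2x_2^4/3$. Therefore
\[
V=-2\Delta\ln\Big(\frac1{4a^2}+x_1^2+\frac{a^2}3x_2^4\Big)=O(|x|^{-1})
\]
gives a smooth rational soliton at energy $E=-a^2$, with velocity $18E\in6E\mathcal D$. So the decay assumption in Theorem \ref{slow} cannot be omitted.

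\begin{proof}[Proof of Theorem \ref{slow}]
Let $c=6E(u_1+u_2+u_3)$ with $u_j$ as in the definition of $\mathcal D$. Then $q(\nu)=\prod_j(\nu+Eu_j)$, so all zeros of $\sigma'$ lie on $\Sigma$. By Proposition \ref{liouville} it is enough to show that each $\lambda\in\Lambda$ with $\sigma'(\lambda)\ne0$ is regular.

Let $\psi$ solve (\ref{joint}) with $\psi/e_\lambda\in\cO_{1/3}$. Since $E<0$, we have $\lambda+\lambda^*\ne0$, and we can choose $\omega$ as in (\ref{generic}). Neither $\lambda$ nor $\lambda^*$ is a multiple root of $\sigma(\zeta)=s$. By (\ref{basis}), the eigenvalues of $K$ on the imaginary axis are therefore semisimple. Now (\ref{levinson}) with $Y_\infty=0$ gives $\|Y\|_\infty\le C\|R\|_{L^1}\|Y\|_\infty$. For large $d$ this forces $Y=0$, and hence $\psi\equiv0$.
\end{proof}

\section{Proof of Lemma \ref{decay}}\label{s5}

We have $V\in L^p$ for all $p>1$. Let $\mathcal B$ be the Beurling transform, that is, the Fourier multiplier $\bar\xi/\xi$, where $\xi=\xi_1+i\xi_2$. The function $W+3\mathcal BV$ is entire, and it is the sum of a function tending to $0$ and a function in $L^2$. Hence $W=-3\mathcal BV\in L^2$. The Fourier transform of (\ref{profile}) is
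\begin{equation}\label{fourier}
p(\xi)\hat V=\bar\xi\,\widehat{VW}+\xi\,\widehat{V\bar W},\qquad p(\xi)=2\Big(1-\frac{3E}{|\xi|^2}\Big)\Re\xi^3-\Re(c\bar\xi).
\end{equation}
For real $k,l\ge0$ let $H^{k,l}=\{f:\langle x\rangle^lf\in H^k(\R^2)\}$. The Fourier transform maps $H^{k,l}$ onto $H^{l,k}$.

\smallskip
1. \emph{Division by $p$.} If $|\xi_0|$ is large and $f\in L^2$ is supported in $|\xi-\xi_0|\le1$, then
\begin{equation}\label{division}
\|f\|_{H^l}\le C_l|\xi_0|^{-2}\|pf\|_{H^{l+1}} .
\end{equation}
Indeed, on the disc $|\xi-\xi_0|<2$ the function $t=p/|\xi_0|^2$ has a gradient of length close to $6$, and its higher derivatives are $O(|\xi_0|^{-1})$. Together with a linear function $y$ it forms a coordinate system there, with derivative bounds uniform in $\xi_0$. Suppose that $F=tf\in H^{l+1}$. Since $F/t\in L^2$, we have $F(0,y)=0$ for almost every $y$, and so
\[
f(t,y)=\int_0^1(\partial_tF)(\theta t,y)\,d\theta .
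\]
The substitution $t\mapsto\theta t$ has norm at most $\theta^{-1/2}$ on $H^l$, which gives (\ref{division}).

Let $\chi(\xi)$ be a smooth real radial function, equal to $0$ on a sufficiently large disc and to $1$ near infinity. Let $\chi(D)$ be the corresponding Fourier multiplier; it preserves each $H^{k,l}$. Decompose $\chi\hat V$ by a partition of unity at unit scale, apply (\ref{division}) and (\ref{fourier}) to each piece, and sum the squares with weights. We obtain
\begin{equation}\label{gain}
\chi(D)(VW)\in H^{k,l+1}\quad\Longrightarrow\quad\chi(D)V,\ \chi(D)W\in H^{k+1,l}.
\end{equation}

2. \emph{Low frequencies.} Put $V_1=\chi(D)V$, $W_1=\chi(D)W$, $V_0=V-V_1$ and $W_0=W-W_1$. Then $V_0=\varphi*V$ with a Schwartz function $\varphi$. Likewise $W_0=Q*V$, where $Q=-3\mathcal B\varphi$ satisfies $\partial_x^jQ=O(\langle x\rangle^{-2-|j|})$. Hence $W_0=O(|x|^{-2}\ln|x|)$. The function $V_0$ and all derivatives of $V_0$, $W_0$ of positive order are convolutions of $V$ with kernels that are $O(\langle x\rangle^{-3})$. For large $|x|$ each of them is therefore bounded by
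\begin{equation}\label{low}
C\sup_{|y|\ge|x|/2}|V(y)|+C|x|^{-3}\ln|x| .
\end{equation}

3. \emph{High frequencies.} Since $\langle x\rangle^2V$ is bounded and $W\in L^2$, we have $VW\in H^{0,2}$. By (\ref{gain}), $W_1\in H^{1,1}$. With step 2 this gives $W\in H^{0,1/2}$, so $VW\in H^{0,5/2}$. By (\ref{gain}) again, $V_1,W_1\in H^{1,3/2}$.

Suppose that $V_1,W_1\in H^{k,3/2}$ for some $k\ge1$. We have $V_0,W_0\in\cO_{3/2}$, and $H^k\cdot H^k\subset H^{k-1/2}$ on $\R^2$. Hence
\begin{equation}\label{product}
VW-V_0W_0\in H^{k-1/2,\,3}.
\end{equation}
By step 2, $V_0W_0\in H^{k-1/2,\,5/2}$. So (\ref{gain}) yields $V_1,W_1\in H^{k+1/2,\,3/2}$. By induction, (\ref{product}) holds for all $k$.

The Fourier transform of $V_0W_0$ has compact support. Take a second cutoff $\tilde\chi$ of the same kind which vanishes near this support. By (\ref{product}) and (\ref{gain}), $\tilde\chi(D)V$ and $\tilde\chi(D)W$ lie in $H^{k,2}$ for all $k$. They are therefore $o(|x|^{-2})$ with all their derivatives. Together with step 2 for $\tilde\chi$, this proves all assertions of the lemma except those about $U$.

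\smallskip
4. \emph{The function $U$.} Let $E\ne0$ and $V=o(|x|^{-2})$. With $d^2\zeta$ denoting area measure, put
\[
U(z)=-\frac3\pi\int_\C\frac{V(\zeta)}{z-\zeta}\,d^2\zeta,\qquad m(r)=\int_{|\zeta|<r}V(\zeta)\,d^2\zeta .
\]
Then $\db U=-3V$ and $\dz U=-3\mathcal BV=W$. The substitution $\zeta=z\eta$ gives
\begin{equation}\label{Uasymp}
zU(z)+\frac3\pi m(|z|)=-\frac3\pi\int_\C|z|^2V(z\eta)\Big(\frac1{1-\eta}-1_{|\eta|<1}\Big)d^2\eta\ \longrightarrow\ 0,\qquad z\to\infty .
\end{equation}
Here we used dominated convergence: $|z|^2V(z\eta)$ tends to $0$ for $\eta\neq0$ and is bounded by $C|\eta|^{-2}$.

It remains to prove that $m(r)\to0$. (For faster decaying solitons, $\int V=0$ was obtained in \cite{K} from the scattering data.) By (\ref{profile}),
\[
2E\Re\dz^2U=\Re\dz F,\qquad F=8\dz^2V+2VW+cV=o(|x|^{-2}).
\]
The functions $U_r(z)=rU(rz)$ and $F_r(z)=r^2F(rz)$ satisfy the same equation. As $r\to\infty$, locally uniformly on $\C\setminus0$, we have $F_r\to0$ and $m(r|z|)-m(r)\to0$. By (\ref{Uasymp}) we also have $U_r+3m(r)/(\pi z)\to0$. It follows that
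\[
E\,m(r)\Re z^{-3}\to0
\]
in the sense of distributions on $\C\setminus0$. Since $E\ne0$, we get $m(r)\to0$, and (\ref{Uasymp}) gives $U=o(|x|^{-1})$. \qed

\section{Proof of Lemma \ref{ode}}\label{s6}

Below, $\gamma=1/6$ and the constants $C$ are independent of $d$ and $\varepsilon$. We start with a scalar estimate. If $\alpha>1$ and $y(t)\to0$ as $t\to\pm\infty$, then
\begin{equation}\label{scalar}
\sup\rho^{\alpha-1}|y|\le C(\kappa,\alpha)\sup\rho^{\alpha}|y'-\kappa y| .
\end{equation}
For $\Re\kappa=0$, integrate from $+\infty$ when $t\ge0$ and from $-\infty$ when $t<0$. For $\Re\kappa\ne0$, use
\[
|y(t)|\le\int_\R e^{-|\Re\kappa||t-u|}\,|y'-\kappa y|(u)\,du,\qquad 1\le\rho(t)\le\rho(u)(1+|t-u|).
\]

We may assume that $K$ is in Jordan form. Then each component of $Y$ satisfies one of the equations
\begin{equation}\label{jordan}
y_j'-\kappa_jy_j=(RY)_j\qquad\text{or}\qquad y_j'-\kappa_jy_j=y_{j+1}+(RY)_j .
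\end{equation}
In the first case call the index $j$ \emph{terminal}. In the second case $j+1$ is terminal, because the blocks have size at most $2$. Since $RY=O(\rho^{-2-\gamma})$, estimate (\ref{scalar}) gives $y_j=O(\rho^{-1-\gamma})$ for terminal $j$. Consequently
\[
S=\max_j\ \sup_t\big(\rho^\gamma|y_j|+\rho^{1+\gamma}|y_j'-\kappa_jy_j|\big)<\infty .
\]

Fix a terminal $j$. For each $k$ put $n=N_{jk}$ and
\[
f_k=ny_k\ \ \text{ if }\kappa_k=\kappa_j,\qquad f_k=\frac{n'y_k}{\kappa_k-\kappa_j}\ \ \text{ if }\kappa_k\ne\kappa_j .
\]
In these two cases $f_k'-\kappa_jf_k-n'y_k$ equals, respectively,
\[
n(y_k'-\kappa_ky_k)\qquad\text{and}\qquad\frac{n''y_k+n'(y_k'-\kappa_ky_k)}{\kappa_k-\kappa_j}.
\]
By (\ref{small}), these expressions and $R_0Y$ are bounded by $C\varepsilon S\rho^{-2-\gamma}$, and $|f_k|\le C\varepsilon S\rho^{-1-\gamma}$. Applying (\ref{scalar}) to $y_j-\sum_kf_k$, we obtain
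\[
|y_j|\le C\varepsilon S\rho^{-1-\gamma}\qquad\text{for terminal }j .
\]
We also have $|RY|\le C\varepsilon S\rho^{-1-\gamma}$. So (\ref{jordan}) gives $|y_j'-\kappa_jy_j|\le C\varepsilon S\rho^{-1-\gamma}$ for all $j$, and then (\ref{scalar}) gives $|y_j|\le C\varepsilon S\rho^{-\gamma}$ for all $j$. Thus $S\le C\varepsilon S$, where $C$ depends only on $K$. If $\varepsilon<1/C$, then $S=0$. \qed

\end{document}
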